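\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Sojourn time under threshold service rate control:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the exponential single server queue whose speed is reset at Poisson
inspection times by a threshold rule. Adan and D'Auria obtained the Laplace
transform of its stationary sojourn time from a finite formula for a generating
function with a matrix argument $Z$. We compute this function, for every $Z$ in its
domain, by one summation by parts. The result is their formula with the powers of a
matrix replaced by the iterates of a linear map. The replacement is necessary, since
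the original formula is false for general $Z$. We determine exactly the arguments at
which the original formula holds identically. They include the rate matrix $R$ of
the queue, which is the one argument needed for the sojourn time. At $R$ the formula
reduces to a closed form that requires no auxiliary matrix equations.
\end{abstract}

\noindent\textbf{AMS subject classifications.} 60K25, 60K37, 15A24.

\section{Introduction}
Customers join a first-come first-served queue at the epochs of a Poisson process of
rate $\lambda$, each bringing an exponential amount of work with unit mean. The
single server has two speeds, $0<\mu_0<\mu_1$, and $\lambda<\mu_1$. A controller
inspects the queue at the epochs of an independent Poisson process of rate $\gamma$.
It selects $\mu_1$ if it sees more than $K$ customers and $\mu_0$ if not, and its
choice stands until the next inspection. Later arrivals can therefore shorten the
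stay of a customer who is already present.

The stationary sojourn time in this queue was analyzed by Adan and
D'Auria~\cite{AD}. Their main result, Theorem~3.4, is a finite expression for a
\emph{matrix generating function} $\phi(Z,m,s)$. (All references are to the arXiv
version; we have not compared it with the journal text.) Their argument relates the
value of $\phi$ at $Z$ to its values at two conjugates of $Z$, iterates this relation
infinitely often, and checks a conjectured solution by induction, using a lemma on
double series. We know of no other derivation. The model, the recursions, the
functions $\phi$ and $S$, and the shape of the formula below are all due to them.

The related literature on quasi-birth-death (QBD) processes supplies two ideas that
we use. First, under Poisson arrivals the rate matrix $R$ is $\lambda$ times a
matrix of expected occupation times \cite[Theorem~6.4.1]{LR}. N\'u\~nez-Queija,
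Prabhu and Resing~\cite{NPR} use this to find $R$ for another queue with Poisson
control, and its algebraic form is equation \eqref{eq:R} below. Second,
commutativity can simplify sojourn time formulas. Ozawa~\cite{Oz} gave a
matrix-exponential representation of the sojourn time in a queue defined by a QBD
process, and Horv\'ath, Van Houdt and Telek~\cite{HVT} linked it, through commuting
matrices, to a smaller representation for MAP/MAP/1 queues. No result of
\cite{HVT,NPR,Oz} is needed here.

Our proof keeps $Z$ fixed. We insert a matrix between the coefficients of $\phi$ and
the powers of $Z$, and sum by parts once. Conjugates, the infinite iteration and the
double series do not appear. The calculation also shows that Theorem~3.4
of~\cite{AD} cannot be proved exactly as printed, because it is false for some $Z$.
We prove a corrected formula for all $Z$, and the printed formula for every $Z$ at
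which it holds identically. This includes $Z=R$, so the use made of the theorem
in~\cite{AD} is justified.

Section~\ref{sc:cont} recalls the scalar argument for $\gamma=\infty$, which
motivates the proof. Section~\ref{sc:insp} contains the theorem and its proof,
followed by the sojourn time transform, the extension to phase-type inspection times,
and a counterexample to the printed formula. The appendix proves a converse, on which
nothing else depends.

\section{Model with continuous inspection}\label{sc:cont}
Throughout the paper we fix $s$ with $\operatorname{Re}s\ge0$ and omit it from the
notation. A customer is at position $(n,m)$ if he is $n$th in the system and has $m$
customers behind him. We write $\psi(n,m)$ for the Laplace transform of his
remaining sojourn time.

When $\gamma=\infty$, the speed is $\mu_1$ whenever more than $K$ customers are
present. Conditioning on the first event gives
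\[
(s+\lambda+\mu_1)\,\psi(n,m)=\mu_1\,\psi(n-1,m)+\lambda\,\psi(n,m+1),\qquad n>K .
\]
Hence, for $|z|<1$, the series $\phi(z,m)=\sum_{h\ge0}\psi(K+h+1,m)z^h$ satisfies
\begin{equation}\label{eq:scalar}
\phi(z,m)\,(s+\lambda+\mu_1-\mu_1z)=\mu_1\,\psi(K,m)+\lambda\,\phi(z,m+1).
\end{equation}
Each step in $m$ requires a division by the same number, so the solution involves the
powers of its reciprocal \cite[Section~2]{AD}. For $\gamma<\infty$, multiplication by
this number becomes a map $X\mapsto DX-MXZ$, which acts on both sides of a matrix $X$.
It is the inverse of this map that has to be iterated.

\section{Model with inspection times}\label{sc:insp}
Let $0<\gamma<\infty$. Now $\psi(n,m)$ is a row vector, whose entry $i\in\{0,1\}$ is
the transform given that the current speed is $\mu_i$. In particular $\psi(0,m)=e$,
the row vector of ones. Put
\[
M=\begin{pmatrix}\mu_0&0\\0&\mu_1\end{pmatrix},\quad
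H_2=\begin{pmatrix}\lambda+\mu_0&-\gamma\\0&\lambda+\mu_1+\gamma\end{pmatrix},\quad
H_3=\begin{pmatrix}\lambda+\mu_0+\gamma&0\\-\gamma&\lambda+\mu_1\end{pmatrix},
\]
and
\[
D=sI+H_3,\qquad T_M=MD^{-1},\qquad T_\Lambda=\lambda D^{-1},\qquad
T=M(D-\lambda I)^{-1}.
\]
This is the notation of~\cite{AD}, where $D$ is written $H(s)-\Gamma_1$. The first
event is a departure, an arrival or an inspection, and conditioning on it gives
\begin{equation}\label{eq:rec}
\psi(n,m)\,D=\psi(n-1,m)\,M+\lambda\,\psi(n,m+1),\qquad n\ge1,\quad n+m>K .
\end{equation}
For $n\ge1$ and $n+m\le K$ the same equation holds with $sI+H_2$ in place of $D$.

If $m\ge K$, every inspection made before the customer leaves selects $\mu_1$. Thus
$\psi(n,m)$ is the same for all $m\ge K$, and \eqref{eq:rec} yields
\begin{equation}\label{eq:bd}
\psi(n,m)=e\,T^n,\qquad n\ge0,\quad m\ge K .
\end{equation}
These relations determine each $\psi(n,m)$ in finitely many steps.

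Let $\pi_n$ be the column vector of the stationary probabilities of having $n$
customers and speed $\mu_0$ or $\mu_1$. By the matrix-geometric theorem
\cite{LR,Ne}, we have $\pi_{K+h}=R^h\pi_K$ for $h\ge0$, where $R$ has spectral radius
less than one and is the minimal nonnegative solution of
\begin{equation}\label{eq:R}
(H_3-MR)\,R=\lambda I .
\end{equation}

From now on $Z$ is any matrix with spectral radius less than one.
Following~\cite{AD}, define
\[
\phi(Z,m)=\sum_{h\ge0}\psi(K+h+1,m)\,Z^h,\qquad
S(Z,A,B)=\sum_{h\ge0}B^hA\,Z^h ,
\]
where $A$ is arbitrary and $B$ is $T_M$ or $T$. All series below converge absolutely.
Indeed, $Z^h$ decays geometrically, the vectors $\psi(n,m)$ are bounded, and $T_M$
and $T$ are triangular with diagonal entries of modulus at most one. A shift of the
index $h$ gives
\begin{equation}\label{eq:S}
S(Z,A,B)-B\,S(Z,A,B)\,Z\;=\;A\;=\;S(Z,A-BAZ,B).
\end{equation}
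So $S(Z,A,B)$ is the unique solution of the finite linear system $X-BXZ=A$, the
classical Stein equation.

\begin{theorem}\label{th:main}
Let $Y_0=I$ and $Y_{j+1}=T_\Lambda\,S(Z,Y_j,T_M)$ for $j\ge0$.
\begin{enumerate}
\item[(i)] For every $Z$ and $0\le m\le K$,
\begin{equation}\label{eq:main}
\phi(Z,m)=\sum_{k=m}^{K-1}\psi(K,k)\,T_M\,S(Z,Y_{k-m},T_M)
+\psi(K,K+1)\,T\,S(Z,Y_{K-m},T).
\end{equation}
\item[(ii)] If $Z$ commutes with $V=H_3-MZ$, then for all $j\ge0$
\[
Y_j=\bigl(T_\Lambda\,S(Z,I,T_M)\bigr)^j=\lambda^j(sI+V)^{-j}.
\]
This is the case for $Z=R$, where $V=\lambda R^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $m$, and set
\[
U_j=S(Z,Y_j,T_M),\qquad f_j=\sum_{h\ge0}\psi(K+h+1,m+j)\,Y_j\,Z^h .
\]
By \eqref{eq:S}, $Y_j=U_j-T_MU_jZ$. Substituting this in $f_j$ and collecting the
terms in $U_jZ^h$, we get, with $k=m+j$,
\[
f_j=\psi(K,k)\,T_MU_j
+\sum_{h\ge0}\bigl[\psi(K+h+1,k)-\psi(K+h,k)\,T_M\bigr]\,U_jZ^h .
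\]
By \eqref{eq:rec} the bracket equals $\psi(K+h+1,k+1)\,T_\Lambda$. Since
$T_\Lambda U_j=Y_{j+1}$, this says that
\[
f_j=\psi(K,m+j)\,T_MU_j+f_{j+1}.
\]
Add these equations for $0\le j<K-m$. The result is \eqref{eq:main}, because
$f_0=\phi(Z,m)$ and, by \eqref{eq:bd},
$f_{K-m}=e\,T^{K+1}S(Z,Y_{K-m},T)$ and $e\,T^K=\psi(K,K+1)$.

(ii) If $A$ commutes with $Z$, then $S(Z,A,B)=S(Z,I,B)A$. Taking
$A=sI+V=D-T_MDZ$ and using the second equality in \eqref{eq:S}, we find
\begin{equation}\label{eq:inv}
S(Z,I,T_M)\,(sI+V)=D .
\end{equation}
Hence $Y_1=\lambda(sI+V)^{-1}$, which commutes with $Z$. So $Y_j=Y_1^j$ implies
$Y_{j+1}=T_\Lambda S(Z,I,T_M)Y_1^j=Y_1^{j+1}$. The last assertion is \eqref{eq:R}.
\end{proof}

Theorem~3.4 of~\cite{AD} asserts \eqref{eq:main} with each $Y_j$ replaced by the
power $Y_1^j=(T_\Lambda S(Z,I,T_M))^j$. We call this the \emph{printed formula}.
Theorem~\ref{th:main} proves it for all $Z$ when $m\ge K-1$, and for all $m$ when $Z$
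commutes with $V$. At $m=K-2$, by part~(i), the printed expression exceeds
$\phi(Z,m)$ by
\begin{equation}\label{eq:err}
\Delta=e\,T^{K+1}\,S(Z,Y_1^2-Y_2,T).
\end{equation}
Section~\ref{sc:example} gives an example with $\Delta\ne0$. More generally, the
commutation hypothesis cannot be weakened, as the next proposition shows. Its proof is
in Appendix~\ref{sc:app}.

\begin{proposition}\label{pr:converse}
The printed formula holds at $Z$ for all $K$, $m$ and $s$ if and only if $Z$ commutes
with $H_3-MZ$. If they do not commute, then for every $K\ge2$, with at most one
exception, it fails at $m=K-2$ for all sufficiently large real $s$.
\end{proposition}

\begin{remark}
The discrepancy arises in the induction step of~\cite{AD}. The induction hypothesis is
applied there at the conjugates $T_\Lambda T_M^hZT_M^{-h}T_\Lambda^{-1}$, while the
matrix $Y_1$, which depends on the argument, keeps its value at $Z$. That step is also
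used when $Z=R$. Part~(ii) explains why the conclusion is nevertheless right in that
case.
\end{remark}

At $Z=R$ the function $S$ can be eliminated altogether.

\begin{proposition}\label{pr:sojourn}
With $V=\lambda R^{-1}$, the stationary sojourn time $S^*$ has Laplace transform
\begin{align*}
\mathbb E[\exp(-sS^*)]
={}&\sum_{k=0}^{K-1}\Bigl[\psi(k+1,0)\,\pi_k
+\lambda^k\,\psi(K,k)\,M\,(sI+V)^{-k-1}\,\pi_K\Bigr]\\
&+\lambda^K\,e\,T^KM\,\bigl((s-\lambda)I+V\bigr)^{-1}(sI+V)^{-K}\,\pi_K .
\end{align*}
\end{proposition}

\begin{proof}
A Poisson arrival sees the stationary distribution~\cite{Wo}, so the transform is
\[
\sum_{n\ge0}\psi(n+1,0)\,\pi_n=\sum_{k=0}^{K-1}\psi(k+1,0)\,\pi_k+\phi(R,0)\,\pi_K .
\]
By \eqref{eq:inv}, $T_MS(R,I,T_M)=M(sI+V)^{-1}$. The derivation of \eqref{eq:inv},
with $D-\lambda I$ and $T$ in place of $D$ and $T_M$, shows that $(s-\lambda)I+V$ is
invertible and that $T\,S(R,I,T)=M((s-\lambda)I+V)^{-1}$. Substitute both in
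\eqref{eq:main}, using $S(R,Y_j,B)=\lambda^jS(R,I,B)(sI+V)^{-j}$.
\end{proof}

\begin{remark}
If only $Z=R$ is of interest, one can bypass $S$ from the start. Multiply
\eqref{eq:rec}, for $n=K+h+1$, on the right by $R^h$ and sum over $h\ge0$. Since
$D-MR=sI+\lambda R^{-1}$ commutes with $R$, this gives
\[
\phi(R,m)\,(sI+\lambda R^{-1})=\psi(K,m)\,M+\lambda\,\phi(R,m+1).
\]
Together with $\phi(R,K+1)=\phi(R,K)$, this is solved just like the scalar recursion
\eqref{eq:scalar}.
\end{remark}

\subsection{Erlang and phase-type inspection times}
The theorem is also applied in \cite[Section~3.1]{AD} to Erlang inspection times. Our
proof covers any phase-type law. Let the index $i$ record both the speed and the phase
of the inspection clock. Let $M$ be the diagonal matrix of speeds, and let $Q$ be the
generator that governs $i$ while more than $K$ customers are present. Then
\eqref{eq:rec}--\eqref{eq:R} hold with $H_3=\lambda I+M-Q^\top$.

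Triangularity was used only to ensure that $D$ and $D-\lambda I$ are invertible and
that $T_M$ and $T$ have spectral radius at most one. To check this in general, let
$c\in\{s,s+\lambda\}$ and suppose that $y\,(cI+M-Q^\top)=xM$ for row vectors $x$ and
$y$. At an index $i$ where $|y_i|$ is largest, and with $q_i=-Q_{ii}$,
\[
M_{ii}\,|x_i|\ \ge\ \bigl(|c+M_{ii}+q_i|-q_i\bigr)\,|y_i|\ \ge\ M_{ii}\,|y_i| .
\]
Thus $\|y\|_\infty\le\|x\|_\infty$, which gives both properties.
Theorem~\ref{th:main} and Proposition~\ref{pr:sojourn} therefore hold with the same
proofs.

\subsection{Analytical example}\label{sc:example}
We return to exponential inspection times and test the printed formula at
\[
Z=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad\text{for which}\quad S(Z,A,B)=A+BAZ .
\]
Write $b_0=\lambda/(s+\lambda+\mu_0+\gamma)$ and $b_1=\lambda/(s+\lambda+\mu_1)$ for
the diagonal entries of $T_\Lambda$, and $a=\mu_1/(s+\lambda+\mu_1)$ for the second
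diagonal entry of $T_M$. A lower triangular matrix $L$ satisfies $LZ=L_{11}Z$ and
$ZL=L_{00}Z$, so
\[
Y_1=T_\Lambda+ab_1Z,\qquad Y_2=T_\Lambda^2+2ab_1^2Z,\qquad
Y_1^2=T_\Lambda^2+ab_1(b_0+b_1)Z .
\]
By \eqref{eq:err},
\[
\Delta=\Bigl(\frac{\mu_1}{s+\mu_1}\Bigr)^{K+1}ab_1(b_0-b_1)\,(1,0).
\]
Unless $\mu_1=\mu_0+\gamma$, the printed formula thus fails for every $K\ge2$ and
every $s$.

The failure can be confirmed without Theorem~\ref{th:main}. Take the parameters of
\cite[Section~3.2]{AD}, namely $\mu_0=1$, $\mu_1=3/2$, $\gamma=1/8$, $\lambda=9/8$
and $K=2$. At $s=0$ every $\psi(n,m)$ equals $e$, so $\phi(Z,0)=e+eZ=(2,1)$. On the
other hand,
\[
T_M=\begin{pmatrix}4/9&0\\2/63&4/7\end{pmatrix},\qquad
T_\Lambda=\begin{pmatrix}1/2&0\\1/42&3/7\end{pmatrix},\qquad
T=\begin{pmatrix}8/9&0\\1/9&1\end{pmatrix},
\]
and the three terms of the printed formula add up to
\[
\Bigl(\frac{118}{147},\frac47\Bigr)+\Bigl(\frac{547}{1029},\frac{12}{49}\Bigr)
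+\Bigl(\frac{703}{1029},\frac9{49}\Bigr)=\Bigl(2+\frac6{343},\,1\Bigr).
\]

For the same parameters and $Z=R$ we have
\[
R=\begin{pmatrix}3/4&0\\1/4&3/4\end{pmatrix},\qquad
V=\begin{pmatrix}3/2&0\\-1/2&3/2\end{pmatrix}.
\]
For general $s$, equation \eqref{eq:inv} then gives
\[
S(R,Y_2,T_M)=\lambda^2D\,(sI+V)^{-3}
=\frac{81}{64(3+2s)^3}
\begin{pmatrix}2(9+4s)&0\\[2pt] \dfrac{2(30+11s)}{3+2s}&21+8s\end{pmatrix},
\]
in agreement with the matrix $U_M(R,2,s)$ computed in~\cite{AD}.

\section{Conclusions}
The matrix generating function of Adan and D'Auria can be evaluated, at every
argument, by a single summation by parts. The answer involves the iterates of a linear
map on matrices. These become ordinary powers when $Z$ commutes with $H_3-MZ$, and
this is exactly the condition under which the formula of~\cite{AD} holds identically.
Because arrivals are Poisson, the rate matrix satisfies the condition. The sojourn
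time transform therefore has the same form as under continuous inspection, with the
matrix $sI+\lambda R^{-1}$ as the divisor in the recursion.

\appendix
\section{Technical proofs}\label{sc:app}
\begin{proof}[Proof of Proposition~\ref{pr:converse}]
Sufficiency is contained in Theorem~\ref{th:main}. Suppose that $C=VZ-ZV\ne0$, and
note that $C$ depends on neither $K$ nor $s$. Let $s\to\infty$ through real values.
The linear map
\[
\mathcal D(X)=DX-MXZ=sX+(H_3X-MXZ)
\]
is invertible for large $s$, and the Neumann series gives
\[
\mathcal D^{-1}(X)=s^{-1}X-s^{-2}(H_3X-MXZ)+O(s^{-3}\|X\|).
\]
Since $S(Z,Y_j,T_M)=DY_{j+1}/\lambda$, the first equality in \eqref{eq:S} reads
$\mathcal D(Y_{j+1})=\lambda Y_j$. In particular $DY_1-\lambda I=MY_1Z$ and
$Y_1=\lambda s^{-1}I-\lambda s^{-2}V+O(s^{-3})$. Therefore
\begin{align*}
\mathcal D(Y_1^2-Y_2)&=(DY_1-\lambda I)Y_1-MY_1^2Z\\
&=MY_1(ZY_1-Y_1Z)=\lambda^2s^{-3}MC+O(s^{-4}),
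\end{align*}
and so $Y_1^2-Y_2=\lambda^2s^{-4}MC+O(s^{-5})$. Moreover $T=s^{-1}M+O(s^{-2})$, which
also implies $S(Z,A,T)=A+O(\|A\|/s)$. For fixed $K\ge2$, equation \eqref{eq:err}
becomes
\[
\Delta=\lambda^2s^{-K-5}\bigl(e\,M^{K+2}C+O(s^{-1})\bigr).
\]
As $\mu_0\ne\mu_1$, any two of the vectors $eM^{K+2}=(\mu_0^{K+2},\mu_1^{K+2})$ are
linearly independent. Since $C\neq0$, we have $eM^{K+2}C=0$ for at most one $K$. For
every other $K\ge2$, $\Delta\ne0$ when $s$ is large.
\end{proof}

\end{document}
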